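\documentclass[abstract=true,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=2cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sig}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal{NN}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\begin{document}
\title{Phase Transitions in Rate Distortion Theory at the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
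With a budget of $R$ bits, a Besov or Sobolev ball can be encoded with worst-case error of order $R^{-s}$. Grohs, Klotz and Voigtlaender constructed a probability measure on the ball for which no codec achieves a larger exponent on a set of positive measure. We determine what happens at the exponent $s$ itself. For every compact embedding into $L^u$, $1\le u\le\infty$, we characterize the functions $\psi$ for which some measure forces every codec to have error at least of order $\psi(R)$, almost surely and for all large $R$. For Sobolev balls in $L^2$ the criterion is square summability of $R^s\psi(R)$ over dyadic scales, for every integrability exponent $p\in[1,\infty]$. When $s+1/u\le 1/2$ it changes to an Orlicz condition with a logarithmic factor.

Every individual signal can be encoded with error $o(R^{-s})$, by one codec, unless the ball is a Besov ball with $q=\infty$. In that case we show that the phase transition occurs at the exact worst-case constant. Our lower bounds also apply to ReLU networks with arbitrary real weights.
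\end{abstract}

\noindent\textbf{Keywords:} Rate distortion theory, Phase transition, Integral test, Sobolev spaces, Besov spaces, Neural network approximation.

\smallskip
\noindent\textbf{MSC (2020) classification:} 41A46, 28C20, 46E35, 68P30.

\section{Introduction}

The optimal compression rate of a signal class describes its hardest elements. Grohs, Klotz and Voigtlaender \cite{GKV} showed that for Besov and Sobolev balls it also describes almost every element, with respect to a measure that is independent of the coding scheme. Their theorem locates the typical error up to a factor $R^{o(1)}$, and they note that it is silent at the critical exponent. We resolve this critical case.

\subsection{Codecs and compression rates}

Let $\emptyset\ne\Omega\subset\R^d$ be a bounded Lipschitz domain, let $1\le u\le\infty$, and write $\|\cdot\|$ for the norm of $L^u(\Omega)$. The \emph{signal class} $\Sig$ is the closed unit ball of one of the real spaces
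\[
 B^\tau_{p,q}(\Omega)\quad(0<p,q\le\infty),\qquad\qquad
 W^{k,p}(\Omega)\quad(1\le p\le\infty,\ \tau:=k\in\N).
\]
We always assume the compactness condition $\tau>d\,(1/p-1/u)_+$, and we set
\[
 s:=\frac{\tau}{d},\qquad \frac1r:=s+\frac1u ,
\]
so that $p>r$. The setting of \cite{GKV} is $u=2$.

A \emph{codec} is a sequence of maps $E_R:\Sig\to\{0,1\}^R$ and $D_R:\{0,1\}^R\to L^u(\Omega)$, $R\in\N$. Its error at $f$ is $\err_R(f):=\|f-D_R(E_R(f))\|$. The minimax distortion is
\[
 e_R:=\inf_{E_R,D_R}\,\sup_{f\in\Sig}\err_R(f)=\inf_{|T|\le 2^R}\,\sup_{f\in\Sig}\dist(f,T),
\]
and it is classical that $e_R\asymp R^{-s}$; see \cite{BS,ET}. For $u=2$, \cite[Theorem~1.3]{GKV} provides a Borel probability measure on $\Sig$ such that, for every codec and every $\sigma>s$, the signals with $\err_R(f)=O(R^{-\sigma})$ form a null set.

\subsection{Our contributions}

\subsubsection{The phase transition at the critical rate}

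We distinguish four cases and attach exponents $\rho,\theta$ to each.
\[
\begin{array}{c|l|c|c}
 \text{case}&\text{signal class}&\rho&\theta\\\hline
 \text{(B)}&\text{Besov}&q&0\\
 \text{(S1)}&\text{Sobolev},\ r<2&2&0\\
 \text{(S2)}&\text{Sobolev},\ r\ge2,\ (r,u)\ne(2,\infty)&r&rs\\
 \text{(S3)}&\text{Sobolev},\ d=2k,\ u=\infty&2&2
\end{array}
\]
For $u\le2$, every Sobolev ball belongs to (S1). If $\rho<\infty$, let
\[
 \Phi(t):=\frac{t^\rho}{\bigl(\ln(e+1/t)\bigr)^{\theta}}\quad(t>0),\qquad\Phi(0):=0 .
\]
This function is increasing and satisfies $\Phi(2t)\lesssim\Phi(t)$.

\begin{defn}
For $\psi:\N\to[0,\infty)$ put $\omega_i(\psi):=\max_{2^i\le R<2^{i+1}}R^s\psi(R)$. We call $\psi$ \emph{admissible} if
\[
 \sum_{i=0}^\infty\Phi\bigl(\omega_i(\psi)\bigr)<\infty .
\]
For $\rho=\infty$ we require $\sup_i\omega_i(\psi)<\infty$ instead.
\end{defn}

Our main result needs no regularity or monotonicity of $\psi$.

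\begin{thm}\label{thm:test}
For $\psi:\N\to(0,\infty)$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\psi$ is admissible.
\item There is a Borel probability measure $\PP$ on $\Sig$ such that, for every codec,
\[
 \liminf_{R\to\infty}\frac{\err_R(f)}{\psi(R)}>0\qquad\text{for $\PP$-almost every }f .
\]
\item For every codec there is at least one $f\in\Sig$ with $\liminf_R\err_R(f)/\psi(R)>0$.
\end{enumerate}
Moreover, there is a single codec for which $R\mapsto\err_R(f)$ is admissible for every $f\in\Sig$.
\end{thm}

\begin{proof}
The last assertion is Theorem~\ref{thm:codec}. Applying (iii) to that codec gives (i), and (ii) clearly implies (iii). If (i) holds, apply Theorem~\ref{thm:quant} below to the range of $D_R$. This gives $\PP(\dist(f,\operatorname{range}D_R)\le c\psi(R))\le2^{-R}$ for large $R$, and (ii) follows from the Borel--Cantelli lemma.
\end{proof}

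Choosing $\psi(R)=R^{-s}(\log 2R)^{-A}$ with $A>1/\rho$ recovers the phase transition of \cite{GKV}.

\begin{ex}
For $\rho<\infty$, a function that equals $R^{-s}(\log R)^{-1/\rho}(\log\log R)^{-\beta}$ for large $R$ is admissible if and only if $\beta\rho+\theta>1$. For any Sobolev ball in $L^2$, this means $\rho=2$ and $\beta>1/2$. For the Lipschitz ball in the uniform norm, $\rho=\max\{2,d\}$ and the condition is
\[
 \beta>\tfrac12\quad(d=1),\qquad \beta>-\tfrac12\quad(d=2),\qquad \beta>0\quad(d\ge3).
\]
\end{ex}

Failure of a bound $O(R^{-\sigma})$ only requires a large error at infinitely many code-lengths. For this weaker notion we locate the transition including its constant.

\begin{thm}\label{thm:constant}
\begin{enumerate}[label=(\alph*)]
\item Let $\Sig$ be a Besov ball with $q=\infty$, and put $\Lambda:=\limsup_R R^se_R\in(0,\infty)$. Some codec satisfies $\limsup_R R^s\err_R(f)\le\Lambda$ for all $f\in\Sig$. There is a Borel probability measure $\PP$ on $\Sig$ such that, for every codec,
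\[
 \limsup_{R\to\infty}R^s\err_R(f)\ge\Lambda\qquad\text{for $\PP$-almost every }f .
\]
\item In all other cases, some codec satisfies $R^s\err_R(f)\to0$ for all $f\in\Sig$. If $\psi>0$ and $\liminf_R R^s\psi(R)=0$, there is a Borel probability measure on $\Sig$ such that, for every codec, $\limsup_R\err_R(f)/\psi(R)=\infty$ almost surely.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is proved in Section~\ref{sec:constant}. The first claim of (b) follows from the last assertion of Theorem~\ref{thm:test}. For the second, choose $R_{l+1}\ge2R_l$ with $R_l^s\psi(R_l)\le2^{-l}$. Apply Theorem~\ref{thm:test} to the admissible function that equals $l\,\psi(R_l)$ at $R_l$ and $R^{-s-1}$ elsewhere.
\end{proof}

\subsubsection{Quantitative lower bounds}

Our estimates are not restricted to finite codebooks. For a nonempty class $\M$ of measurable functions on $\Omega$, define the \emph{growth function}
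\[
 \Pi_\M(H):=\max_{x_1,\dots,x_H\in\Omega,\ y_1,\dots,y_H\in\R}\
 \Bigl|\bigl\{(\mathbf 1_{g(x_i)>y_i})_{i\le H}:g\in\M\bigr\}\Bigr| .
\]
It is nondecreasing in $H$, and $\Pi_\M(H)\le|\M|$.

\begin{thm}\label{thm:quant}
Let $\psi$ be admissible. There are a Borel probability measure $\PP$ on $\Sig$ and $c,R_0>0$ such that, for all $R\ge R_0$ and all classes $\M$,
\[
 \PP\bigl(\dist(f,\M)\le c\,\psi(R)\bigr)\le\Pi_\M(R^2)\cdot4^{-R}.
\]
\end{thm}

The proof is in Section~\ref{sec:measure}. We can now decide when the bound of \cite[Theorem~1.5]{GKV} holds at the critical exponent. We write $\PP^*$ for outer measure.

\begin{cor}
There are $\PP$ and $c,\eps_0>0$ with $\PP^*(\err_R(f)\le\eps)\le2^{R-c\,\eps^{-1/s}}$ for all codecs, all $R$ and all $\eps\in(0,\eps_0)$ if and only if $\Sig$ is a Besov ball with $q=\infty$.
\end{cor}

\begin{proof}
If $q=\infty$, Theorem~\ref{thm:quant} with $\psi(R)=R^{-s}$ and $|\M|=1$ bounds the measure of each small $\eps$-ball by $2^{-c'\eps^{-1/s}}$. Now sum over the range of $D_R$. Conversely, the stated bound with $\eps=(c/(2R))^s$ and the Borel--Cantelli lemma give Theorem~\ref{thm:test}(ii) for $\psi(R)=R^{-s}$. This function is admissible only if $\rho=\infty$.
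\end{proof}

\subsubsection{Lower bounds for networks with real weights}

The network bounds of \cite{GKV} assume quantized weights. Let $\NN_W$ be the set of functions $\R^d\to\R$ computed by feed-forward ReLU networks of any depth with at most $W$ nonzero weights and biases. These may be arbitrary real numbers.

\begin{thm}\label{thm:NN}
\begin{enumerate}[label=(\alph*)]
\item If $\psi$ is admissible, the measure and the constant in Theorem~\ref{thm:quant} can be chosen so that, in addition, for all large $W$,
\[
 \PP\bigl(\dist(f,\NN_W)\le c\,\psi(W^2)\bigr)\le2^{-W^2}.
\]
\item In case (B) with $p\ge1$, and in case (S1) with $p>1$, the function $R\mapsto\dist(f,\NN_{\lfloor\sqrt R\rfloor})$ is admissible for every $f\in\Sig$. Hence, among nonincreasing $\psi$, (a) holds only for the admissible ones.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:NN}. For $p\ge1$, every $f\in\Sig$ satisfies $\dist(f,\NN_W)=O(W^{-2s})$ by \cite{Siegel}. Thus one measure exhibits a phase transition at $s$ for codecs and at $2s$ for unquantized networks.

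\begin{rem*}
Two refinements are not proved here. Theorem~\ref{thm:constant}(a) attains the exact constant only along a sequence of code-lengths; at all large code-lengths we obtain a smaller constant. Also, Theorem~\ref{thm:NN}(b) does not cover every case of Theorem~\ref{thm:test}.
\end{rem*}

\subsection{Related literature}

The closest work after \cite{GKV} is by Matt, Riegler and Voigtlaender \cite{MRV}. They construct critical measures on very general sets, including compact convex sets and Besov balls embedded in other function spaces. For our classes their theorem bounds small balls by $\exp(-c_\sigma\eps^{-1/\sigma})$ for each $\sigma>s$. Its generality is greater than ours, but it determines only the exponent. Hausdorff-type dimensions on the same scale were studied by Kloeckner \cite{Kloeckner} and Helfter \cite{Helfter}. The use of multiscale random functions to make lower bounds generic goes back to Maiorov, Meir and Ratsaby \cite{MMR}.

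That errors of individual elements can be summable when the entropy numbers are not is familiar from generic chaining; see Talagrand's ellipsoid theorem \cite{Talagrand} and van Handel \cite{vH}. The upper bound in case (B) is an interpolation argument of this kind. Codes based on wavelet thresholding appear in \cite{CDDD,KP}. We know of no earlier form of the tests in cases (S1)--(S3), or of Theorem~\ref{thm:constant}(a).

Several tools are borrowed. Lower bounds by counting sign patterns appear in \cite{MR,Yarotsky,Siegel}, and averaging over shifted grids follows Siegel \cite{Siegel}. The profiles in case (S3) are smooth versions of Moser's functions \cite{Moser}. Our selection rule is a stopping rule of Calder\'on--Zygmund type. Inequality \eqref{eq:Tem} is due to Temlyakov \cite{Temlyakov}, and Lemma~\ref{lem:minimax} is the classical comparison of integral and fractional covers \cite{Lovasz}.

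\subsection{Outline}

Section~\ref{sec:general} contains three general lemmas. Section~\ref{sec:measure} constructs the measures, Section~\ref{sec:codec} constructs the matching codec, and Section~\ref{sec:constant} treats the exact constant. An embedding for $W^{k,1}$ and the proofs for networks are given in the appendices.

\subsection{Notation}

We write $\log=\log_2$. Implicit constants depend on $\Omega$, the parameters of $\Sig$ and $u$, and in Section~\ref{sec:measure} also on $\psi$. Numbered statements of \cite{GKV} refer to the 2020 arXiv version.

Fix a real, even Schwartz function $\varphi_0$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\varphi_j=\varphi_0(2^{-j}\cdot)-\varphi_0(2^{1-j}\cdot)$ for $j\ge1$, and let $\Delta_j$ be the Fourier multiplier with symbol $\varphi_j$. Then
\[
 \|g\|_{B^\tau_{p,q}(\R^d)}=\bigl\|(2^{j\tau}\|\Delta_jg\|_{L^p})_{j\ge0}\bigr\|_{\ell^q},
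\]
and the quasi-norm on $\Omega$ is the infimum over all extensions. Real extensions suffice, since $\Delta_j$ commutes with taking real parts. The choice of quasi-norm matters only in Theorem~\ref{thm:constant}(a).

We use the following entropy estimate \cite[Theorem~1.97]{T3}; see also \cite{ET}.
\begin{enumerate}[label=(E)]
\item If $0<p\le\infty$ and $\sigma>d(1/p-1/u)_+$, then for every $n\in\N$ the unit ball of $B^\sigma_{p,\infty}(\Omega)$ can be covered by $2^n$ balls in $L^u(\Omega)$ of radius $Cn^{-\sigma/d}$.
\end{enumerate}

\section{General results}\label{sec:general}

The first lemma says that a sparse random set is hard to guess.

\begin{lem}\label{lem:subset}
Let $H/2\le|\mathcal A|\le H$ and $1\le n\le mH$, where $m\le m_*:=2^{-11}$. Let $Z$ be a uniformly random $n$-element subset of $\mathcal A$. Then $\Pr(|Y\triangle Z|\le n/4)\le m^{n/2}$ for every $Y\subset\mathcal A$.
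\end{lem}

\begin{proof}
The event requires $|Y|\le5n/4$ and $|Y\cap Z|\ge3n/4$. Draw the elements of $Z$ one at a time. Each draw lies in $Y$ with conditional probability at most $(5n/4)/(H/4)\le5m$. A union bound over the sets of successful draws gives $2^n(5m)^{3n/4}$. This is at most $m^{n/2}$, because $2000\,m\le1$.
\end{proof}

The second lemma turns a covering bound into a measure without any loss in the radius.

\begin{lem}\label{lem:minimax}
Suppose that a finite subset $F$ of a normed space cannot be covered by $2^n$ closed balls of radius $\eps$. Then there is a probability measure on $F$ that gives every such ball mass at most $2^{-n}\ln|F|$.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the finite family of traces of $\eps$-balls on $F$. By the minimax theorem,
\[
 v:=\min_\mu\max_{G\in\mathcal F}\mu(G)=\max_\pi\min_{f\in F}\pi(\{G:f\in G\}),
\]
where $\mu$ and $\pi$ range over probability measures on $F$ and $\mathcal F$. Draw $2^n$ sets independently from an optimal $\pi$. The expected number of uncovered points is at most $|F|\exp(-v2^n)$, and by hypothesis it is at least $1$.
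\end{proof}

The third lemma provides slowly varying majorants.

\begin{lem}\label{lem:slow}
Let $0<\gamma\le1$ and $\nu_j\ge0$ with $\sum_{j\ge0}\nu_j\le C$. There are integers $L_J\ge1$ with
\begin{equation}\label{eq:slow}
 \sum_{J\ge0}2^{-L_J}<\infty,\qquad|L_{J+1}-L_J|\le1,\qquad L_J\le1+2\log(J+1),
\end{equation}
such that $\nu_j\le C'\,2^{-L_J+\gamma|j-J|}$ for all $j,J$, where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
The sequence $\tilde\nu_J:=\sup_j(\nu_j+(j+1)^{-2})2^{-\gamma|j-J|}$ is summable and lies between $(J+1)^{-2}$ and $C+1$. Its consecutive ratios lie in $[1/2,2]$. Take $L_J:=\max\{1,\lfloor\log(1/\tilde\nu_J)\rfloor\}$.
\end{proof}

\section{Construction of the measure}\label{sec:measure}

At each scale we place bumps on a random set of cubes, using an amount $\nu$ of a summable budget. The cases differ in how the budget is spent: on small amplitude, on small density, or on concentrated profiles.

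\subsection{Parameters and profiles}

For $0<\nu\le\nu_*$ define an amplitude $A$, a density $m$ and a height $L$ as follows, with $\nu^{1/\infty}:=1$.
\[
\begin{array}{c|c|c|c}
 &A(\nu)&m(\nu)&L(\nu)\\\hline
 \text{(B), (S1)}&\nu^{1/\rho}&m_*&1\\
 \text{(S2)}&1&\nu&1\\
 \text{(S3)}&\nu^{1/4}(\log\frac1\nu)^{1/2}&\nu^{1/2}&\lfloor\frac1{4k}\log\frac1\nu\rfloor
\end{array}
\]
If $\nu_*$ is small, then $A$, $m$ and $m\log(1/m)$ are nondecreasing in $\nu$. Also $L\ge1$ and $m\le\min\{m_*,2^{-L-2}\}$. For $\nu'\le2\nu$ we have $A(\nu')\le C_0A(\nu)$, with $C_0:=\max\{2,2^{1/\rho}\}$. In the Sobolev cases,
\begin{equation}\label{eq:par}
 A\,2^{kL}/L\lesssim1,\qquad A^2m/L\lesssim\nu .
\end{equation}
Fix a power of two $b\ge4$ with $C_0b^{-\tau}\le1/5$, and set
\[
 N(j,\nu):=b^{jd}m\log(1/m),\qquad\eps(j,\nu):=b^{-j\tau}A\,m^{1/u}.
\]
Both are nondecreasing in $\nu$. The table shows that
\begin{equation}\label{eq:w}
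 w(\nu):=\eps(j,\nu)\,N(j,\nu)^s\asymp\nu^{1/\rho}\bigl(\log\tfrac1\nu\bigr)^{\theta/\rho},
\end{equation}
independently of $j$. In particular, $w(\Phi(t))\asymp t$ for small $t$ if $\rho<\infty$.

Fix $h\in C_c^\infty((-\frac12,\frac12)^d)$ with $0\le h\le1$ and $h=1$ on $[-\frac14,\frac14]^d$, and put
\[
 h_L:=\frac1L\sum_{l=0}^{L-1}h(2^l\,\cdot).
\]
Then $0\le h_L\le1$, and $h_L=1$ on the cube $U_L:=2^{-L-1}[-1,1]^d$. The derivatives of different summands have disjoint supports. Hence, in the Sobolev cases,
\begin{equation}\label{eq:profile}
\begin{gathered}
 \|\partial^\alpha h_L\|_{L^\infty}\lesssim2^{|\alpha|L}/L\qquad(1\le|\alpha|\le k+1),\\
 \|\partial^\alpha h_L\|_{L^2}^2\lesssim1/L,\qquad\|\nabla\partial^\alpha h_L\|_{L^2}^2\lesssim4^L/L\qquad(|\alpha|=k).
\end{gathered}
\end{equation}
The $L^2$ bounds use $d=2k$ in case (S3). In the other cases $L=1$.

\subsection{The random signal}

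Fix a dyadic cube $Q_0$ whose closure lies in $\Omega$. Let $\mathcal D_j$ be its partition into $H_j:=b^{jd}$ congruent cubes, with side length $\ell_j$ and centres $x_Q$. Let $(\nu_j)_{j\ge0}$ be a positive sequence with
\begin{equation}\label{eq:budget}
 \sum_j\nu_j\le\nu_*,\qquad\nu_{j+1}\le2\nu_j .
\end{equation}
Write $A_j,m_j,L_j$ for the parameters at $\nu_j$, and put $a_j:=b^{-j\tau}A_j$ and $n_j:=\lfloor m_jH_j\rfloor$. By the choice of $b$,
\begin{equation}\label{eq:tail}
 \sum_{i>j}a_i\le a_j/4 .
\end{equation}

We choose sets $Z_j\subset\mathcal D_j$ recursively and define
\[
 f_j:=a_j\sum_{Q\in Z_j}h_{L_j}\Bigl(\frac{\cdot-x_Q}{\ell_j}\Bigr),\qquad f_{<j}:=\sum_{i<j}f_i .
\]
Given $Z_0,\dots,Z_{j-1}$, call $Q\in\mathcal D_j$ \emph{available} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $Q$ lies in no cube of $Z_i$ for any $i$ with $1\le j-i\le L_i$.
\item In the Sobolev cases, $|\partial^\alpha f_{<j}|\le2C_1$ on $Q$ for all $|\alpha|=k$.
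\end{enumerate}
The constant $C_1$ is fixed in the next proof. Let $Z_j$ be a uniformly random set of $n_j$ available cubes.

\begin{lem}\label{lem:norm}
For suitable $C_1,C_2,\nu_*$, the following holds for every outcome. At least half of the cubes of each $\mathcal D_j$ are available, and $f:=\sum_jf_j$ belongs to $C_2\Sig$. In the Sobolev cases, $\|f\|_{W^{k,\infty}(\R^d)}\lesssim1$.
\end{lem}

\begin{proof}
\textbf{Step 1} \emph{(Condition (A1)).} If $j-i\le L_i$, the cubes of $Z_i$ occupy a fraction at most $m_i\le2^{-(j-i)-2}$ of $Q_0$. So (A1) excludes at most a quarter of $\mathcal D_j$.

In case (B) this proves availability. Since $\tau>d(1/p-1)_+$, the atomic decomposition theorem \cite[Section~1.5]{T3} applies without moment conditions. It gives $\|f\|_{B^\tau_{p,q}(\R^d)}\lesssim\|(A_j)_j\|_{\ell^q}\lesssim1$. From now on we consider the Sobolev cases and argue by induction on $j$.

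\medskip
\textbf{Step 2} \emph{(Oscillation and energy).} Fix $|\alpha|=k$ and write $g_i:=\partial^\alpha f_i$. By \eqref{eq:par} and \eqref{eq:profile},
\[
 \|g_i\|_{L^\infty}\lesssim1,\quad\|\nabla g_i\|_{L^\infty}\lesssim b^i2^{L_i},\quad
 \|g_i\|_{L^2}\lesssim\nu_i^{1/2},\quad\|\nabla g_i\|_{L^2}\lesssim b^i2^{L_i}\nu_i^{1/2}.
\]
Let $Q\in\mathcal D_j$ satisfy (A1), and let $i<j$. If $j-i\le L_i$, then $g_i=0$ on $Q$. Otherwise $b^{i-j}2^{L_i}\le2^{i-j}$, so $g_i$ oscillates on $Q$ by at most $C2^{i-j}$. Thus the oscillation of $\partial^\alpha f_{<j}$ on $Q$ is bounded by a constant, which we take as $C_1$.

Now let $i<l<j$. The function $g_l$ has mean zero on each cube of $Z_l$, and these cubes satisfy (A1). If $l-i\le L_i$, then $g_ig_l=0$. Otherwise Poincar\'e's inequality on each cube of $Z_l$ gives
\[
 |\langle g_i,g_l\rangle|\lesssim b^{-l}\|\nabla g_i\|_{L^2}\|g_l\|_{L^2}\lesssim2^{i-l}(\nu_i\nu_l)^{1/2}.
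\]
Summing, we obtain $\|\partial^\alpha f_{<j}\|_{L^2}^2\lesssim\sum_i\nu_i\le\nu_*$.

\medskip
\textbf{Step 3} \emph{(Condition (A2)).} If $Q$ satisfies (A1) but not (A2), then $|\partial^\alpha f_{<j}|\ge C_1$ on all of $Q$ for some $|\alpha|=k$. By Chebyshev's inequality, such cubes have total measure at most $C\nu_*$. None of the constants so far depends on $\nu_*$, so we can make this at most $|Q_0|/4$. Hence half of the cubes are available.

\medskip
\textbf{Step 4} \emph{(The norm).} The function $f_j$ vanishes outside cubes that satisfy (A2). By induction, $|\partial^\alpha f_{<j}|\le2C_1+\sup_i\|g_i\|_{L^\infty}$ everywhere, for all $j$ and $|\alpha|=k$. For $|\alpha|<k$ we have $\|\partial^\alpha f_j\|_{L^\infty}\lesssim b^{-j}$. The partial sums are therefore bounded in $W^{k,\infty}(\R^d)$, and so is their uniform limit. Finally, $W^{k,\infty}(\Omega)\hookrightarrow W^{k,p}(\Omega)$.
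\end{proof}

By \eqref{eq:tail}, $f$ depends continuously on $(Z_j)_j$ in the uniform norm. So the law of $f/C_2$ is a Borel probability measure $\PP$ on $\Sig$.

\begin{lem}\label{lem:small}
There is $c_0>0$ such that, whenever $m_jH_j\ge1$, every class $\M$ satisfies
\[
 \Pr\bigl(\dist(f,\M)\le c_0\,\eps(j,\nu_j)\bigr)\le2\,\Pi_\M(H_j)\,2^{-N(j,\nu_j)/4}.
\]
\end{lem}

\begin{proof}
Condition on $Z_0,\dots,Z_{j-1}$. This fixes $f_{<j}$ and the family $\mathcal A$ of available cubes. Write $n=n_j\ge m_jH_j/2$ and $U=U_{L_j}$. Let $\mathcal Z$ be the finite set of values of $Z_j$ that are compatible with the event in question. For each $Z\in\mathcal Z$ choose an outcome $f^Z$ with $Z_j=Z$, and $g^Z\in\M$ with $\|f^Z-g^Z\|\le2c_0a_jm_j^{1/u}$.

For $t\in U$ and $g\in\M$ define
\[
 Y(g,t):=\bigl\{Q\in\mathcal A:\ g(x_Q+\ell_jt)>f_{<j}(x_Q+\ell_jt)+a_j/2\bigr\}.
\]
By \eqref{eq:tail}, the value of $f^Z-f_{<j}$ at $x_Q+\ell_jt$ is at least $a_j$ if $Q\in Z$, and at most $a_j/4$ otherwise. So $Q\in Y(g^Z,t)\triangle Z$ implies $|f^Z-g^Z|\ge a_j/4$ at this point. Consequently
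\[
 \int_U|Y(g^Z,t)\triangle Z|\,dt\le\frac{H_j}{|Q_0|}\,\bigl|\{|f^Z-g^Z|\ge a_j/4\}\bigr| .
\]
If $u=\infty$ and $c_0<1/8$, the right side is zero. If $u<\infty$, it is at most $2n(8c_0)^u/|Q_0|$. In that case $U=U_1$, so the bound is at most $n|U|/8$ for small $c_0$. Either way, $|Y(g^Z,t)\triangle Z|\le n/4$ for $t$ in a subset of $U$ of measure at least $|U|/2$.

For fixed $t$, the set $Y(g,t)$ takes at most $\Pi_\M(H_j)$ values as $g$ ranges over $\M$. Lemma~\ref{lem:subset} gives
\[
 \Pr\bigl(Z_j\in\mathcal Z,\ |Y(g^{Z_j},t)\triangle Z_j|\le n/4\bigr)\le\Pi_\M(H_j)\,m_j^{n/2}.
\]
Averaging over $t\in U$ yields $\Pr(Z_j\in\mathcal Z)\le2\,\Pi_\M(H_j)\,m_j^{n/2}$. It remains to note that $m_j^{n/2}\le2^{-N(j,\nu_j)/4}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quant}}

Put $\nu^{(i)}:=\Phi(\omega_i(\psi))+i^{-2}$, or $\nu^{(i)}:=i^{-2}$ if $\rho=\infty$. Choose $i_0$ with $\sum_{i\ge i_0}\nu^{(i)}\le\nu_*/3$. By \eqref{eq:w} and the monotonicity of $w$, we have $w(\nu^{(i)})\gtrsim\omega_i(\psi)$ for large $i$.

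For $i\ge i_0$, let $j(i)$ be the least $j$ with $N(j,\nu^{(i)})\ge2^{i+5}$. Then $j(i)\ge1$, so $N(j(i),\nu^{(i)})\le b^d2^{i+5}$. The sequence
\[
 \nu_j:=\sup_{i\ge i_0}\nu^{(i)}2^{-|j-j(i)|}
\]
satisfies \eqref{eq:budget}. Let $\PP$ be the corresponding measure.

Let $2^i\le R<2^{i+1}$ with $i$ large, and put $j=j(i)$. Since $\nu_j\ge\nu^{(i)}$, we have $N(j,\nu_j)\ge16R$ and
\[
 \eps(j,\nu_j)\ge\eps(j,\nu^{(i)})\gtrsim2^{-is}w(\nu^{(i)})\gtrsim\psi(R).
\]
Furthermore $m(\nu^{(i)})\gtrsim i^{-2}$, so that $H_j\lesssim i^22^i$ and $m_jH_j\gtrsim2^i/\log i$. Thus $H_j\le R^2$ and $m_jH_j\ge1$ for large $i$. Apply Lemma~\ref{lem:small} to $C_2\M$, which has the same growth function as $\M$. For a suitable $c>0$ we obtain
\[
 \PP\bigl(\dist(f,\M)\le c\,\psi(R)\bigr)\le2\,\Pi_\M(R^2)\,2^{-4R}\le\Pi_\M(R^2)\,4^{-R}.\tag*{$\square$}
\]

\section{A codec with admissible errors}\label{sec:codec}

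This section proves the following converse.

\begin{thm}\label{thm:codec}
There is a codec such that $R\mapsto\err_R(f)$ is admissible for every $f\in\Sig$.
\end{thm}

For $\rho=\infty$ this is (E), so we assume $\rho<\infty$.

\subsection{Wavelet coefficients}

Fix a compactly supported wavelet basis of sufficiently high regularity. Let $(\Psi_\lambda)_{\lambda\in I_j}$ be the wavelets of level $j\ge0$ whose supports meet $\Omega$, normalized so that $\|\Psi_\lambda\|_{L^\infty}\asymp1$. Then $|I_j|\lesssim2^{jd}$. Each $\Psi_\lambda$ vanishes outside a union $\Gamma_\lambda$ of boundedly many half-open dyadic cubes of side $2^{-j}$. At each level, the sets $\Gamma_\lambda$ have bounded overlap. For an expansion on $\Omega$ we write
\[
 f=\sum_{j\ge0}2^{-j\tau}\sum_{\lambda\in I_j}x_\lambda\Psi_\lambda,\qquad
 \beta_{j,p}:=2^{-jd/p}\|(x_\lambda)_{\lambda\in I_j}\|_{\ell^p}.
\]
We use the wavelet characterization of Besov spaces \cite[Theorem~1.64]{T3} in two ways. First, expanding any extension $g$ of $f$ gives coefficients with $\|(\beta_{j,p})_j\|_{\ell^q}\lesssim\|g\|_{B^\tau_{p,q}(\R^d)}$. Second, for the values of $\sigma$ used below, every expansion satisfies
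\begin{equation}\label{eq:synth}
 \|f\|_{B^\sigma_{p,\infty}(\Omega)}\lesssim\sup_j2^{j(\sigma-\tau)}\beta_{j,p}.
\end{equation}

\begin{lem}\label{lem:coef}
There is $p_0>r$ such that every $f\in\Sig$ has an expansion with
\[
 \sum_j\beta_{j,p_0}^{\,\rho}\lesssim1\ \text{ in cases (B), (S1)},\qquad
 \sum_j\bigl(\beta_{j,2}^2+\beta_{j,p_0}^{\,p_0}\bigr)\lesssim1\ \text{ in cases (S2), (S3)}.
\]
In the latter two cases $p_0<\infty$.
\end{lem}

\begin{proof}
In case (B) take $p_0=p$. In the Sobolev cases we use Stein's extension operator \cite[Chapter~VI, Theorem~5]{Stein}, which is bounded on all $W^{k,v}$ simultaneously. We also use the embedding
\[
 W^{k,v}(\R^d)\hookrightarrow B^k_{v,\max\{v,2\}}(\R^d),\qquad1<v<\infty;
\]
see \cite[Sections~2.3.2 and~2.5.6]{T1}. In case (S1) with $p>1$, take $p_0=v=\min\{p,2\}$. In case (S1) with $p=1$ we have $r<1$; take $p_0\in(r,1)$ and apply Lemma~\ref{lem:W1}. In cases (S2) and (S3), take a finite $p_0\in(r,p]$ and use both $v=2$ and $v=p_0$.
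\end{proof}

Fix $\eta>0$ with $\tau-\eta>d(1/p_0-1/u)_+$.

\begin{lem}\label{lem:V}
For integers $J\ge0$ and $1\le n\le2^{Jd}$ there is $V(J,n)\subset L^u(\Omega)$ with $|V(J,n)|\le4^n$ and the following property. If $\beta_{j,p_0}\le2^{\eta|j-J|}$ for all $j$, then
\[
 \dist(f,V(J,n))\lesssim2^{-J\tau}\,(2^{Jd}/n)^{(\tau+\eta)/d}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:synth}, the part of $f$ with $j\le J$ has norm $\lesssim2^{J\eta}$ in $B^{\tau+\eta}_{p_0,\infty}(\Omega)$. The rest has norm $\lesssim2^{-J\eta}$ in $B^{\tau-\eta}_{p_0,\infty}(\Omega)$. Apply (E) to both balls and add the centres. The two errors are $\lesssim2^{-J\tau}(2^{Jd}/n)^{(\tau\pm\eta)/d}$.
\end{proof}

\subsection{Codebooks for one scale}

For integers $1\le L\le Jd$ define code-lengths and accuracies as follows.
\[
\begin{array}{c|c|c}
 &N_{J,L}&\eps_{J,L}\\\hline
 \text{(B), (S1)}&2^{Jd}&2^{-J\tau-L/\rho}\\
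 \text{(S2)}&L\,2^{Jd-L}&2^{-Jk-L/u}\\
 \text{(S3)}&2^{Jd-L}&L\,2^{-Jk}
\end{array}
\]
In every case $\eps_{J,L}N_{J,L}^s=2^{-L/\rho}L^{\theta/\rho}$, and therefore
\begin{equation}\label{eq:match}
 \Phi\bigl(\eps_{J,L}N_{J,L}^s\bigr)\lesssim2^{-L}.
\end{equation}

\begin{prop}\label{prop:books}
There are sets $T_{J,L}\subset L^u(\Omega)$ with $\log|T_{J,L}|\le C_3N_{J,L}$ and the following property. For each $f\in\Sig$ there is a sequence $(L_J)$ satisfying \eqref{eq:slow} such that $\dist(f,T_{J,L_J})\lesssim\eps_{J,L_J}$ for all large $J$.
\end{prop}

\begin{proof}
In each case $(L_J)$ comes from Lemma~\ref{lem:slow}, and we abbreviate $L=L_J$. All constants are uniform over $\Sig$, so the sets constructed depend only on $J$ and $L$.

\medskip
\textbf{Step 1} \emph{(Cases (B) and (S1)).} Take $\nu_j=\beta_{j,p_0}^\rho$ and $\gamma=\min\{1,\eta\rho\}$. Then $\beta_{j,p_0}\le C2^{-L/\rho}2^{\eta|j-J|}$. By Lemma~\ref{lem:V}, the set $T_{J,L}:=C2^{-L/\rho}V(J,2^{Jd})$ works.

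\medskip
\textbf{Step 2} \emph{(Reduction to a window in cases (S2) and (S3)).} Fix an integer $K$ with $\eta K\ge1+(k+\eta)/d$, and put
\[
 n:=2^{Jd-L},\qquad\mathcal W:=\bigcup_{|j-J|\le KL}I_j,\qquad\text{so that}\quad|\mathcal W|\lesssim n\,2^{(Kd+1)L}.
\]
For levels outside $\mathcal W$ we have $\beta_{j,p_0}\lesssim1\le2^{-\eta KL}2^{\eta|j-J|}$. By Lemma~\ref{lem:V}, the part of $f$ outside $\mathcal W$ lies within $C2^{-Jk-L}\lesssim\eps_{J,L}$ of a fixed set with at most $4^n$ elements. It remains to encode the part in $\mathcal W$.

For $M>0$, the number of sums of at most $M$ elements of an $H$-element set, with repetitions allowed, is at most
\begin{equation}\label{eq:count}
 \binom{H+\lfloor M\rfloor}{\lfloor M\rfloor}\le\bigl(e(1+H/M)\bigr)^M .
\end{equation}
In particular, there are at most $2^{O(nL)}$ vectors $z\in\mathbb Z^{\mathcal W}$ with $\|z\|_{\ell^1}\lesssim n$. In case (S2) it therefore suffices to quantize the coefficients to such a vector, with error $\lesssim\eps_{J,L}$.

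\medskip
\textbf{Step 3} \emph{(Case (S2) with $u=\infty$).} Here $p_0>r=d/k>2$, so we can choose
\[
 d/p_0<\sigma_+<k<\sigma_-<d/2 .
\]
Take $\nu_j=\beta_{j,2}^2+\beta_{j,p_0}^{p_0}$ and $\gamma=\frac12\min\{1,\,d-2\sigma_-,\,\sigma_+p_0-d\}$. Put $t_j:=2^{\sigma_-(j-J)}$ for $j\le J$ and $t_j:=2^{\sigma_+(j-J)}$ for $j>J$. For $\lambda\in I_j\cap\mathcal W$, let $z_\lambda$ be $x_\lambda/t_j$ rounded towards zero.

Then $|z_\lambda|\le\min\{|x_\lambda/t_j|^2,|x_\lambda/t_j|^{p_0}\}$. Using the first bound for $j\le J$ and the second for $j>J$, we get $\sum_{\lambda\in I_j\cap\mathcal W}|z_\lambda|\lesssim n\,2^{-\gamma|j-J|}$. Hence $\|z\|_{\ell^1}\lesssim n$. The rounding error in $L^\infty$ is $\lesssim\sum_j2^{-jk}t_j\lesssim2^{-Jk}$, as required.

\medskip
\textbf{Step 4} \emph{(Thresholding in the remaining cases).} For $\lambda\in I_j$ put $y_\lambda:=2^{-jd/r}x_\lambda$ and $\widetilde\Psi_\lambda:=2^{jd/u}\Psi_\lambda$, so that $f=\sum y_\lambda\widetilde\Psi_\lambda$. Since $2\le r\le p_0$, Lemma~\ref{lem:coef} gives $\sum|y_\lambda|^r\lesssim1$. Let $t_i:=C2^{-id/r}$, with $C$ so large that $t_0>\sup|y_\lambda|$ for all $f\in\Sig$. The numbers $\nu_i:=2^{-id}\,|\{\lambda:|y_\lambda|\ge t_i\}|$ satisfy $\sum_i\nu_i\lesssim\sum|y_\lambda|^r\lesssim1$. Lemma~\ref{lem:slow} with $\gamma=1/2$ yields
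\begin{equation}\label{eq:levels}
 |\{\lambda:|y_\lambda|\ge t_i\}|\lesssim n\,2^{(i-J)d+|i-J|/2}.
\end{equation}
For $\lambda\in\mathcal W$, let $z_\lambda$ be $y_\lambda/t_J$ rounded towards zero. Since $r\ge2$, we have $d-d/r\ge d/2\ge k\ge1$. Thus
\[
 \|z\|_{\ell^1}\le\sum_{i=1}^J\frac{t_{i-1}}{t_J}\,|\{\lambda:|y_\lambda|\ge t_i\}|\lesssim n\sum_{i\le J}2^{-(J-i)(d-d/r-1/2)}\lesssim n .
\]

\medskip
\textbf{Step 5} \emph{(Case (S2) with $u<\infty$).} For a finite index set $\Xi$ and $|c_\lambda|\le t$,
\begin{equation}\label{eq:Tem}
 \Bigl\|\sum_{\lambda\in\Xi}c_\lambda\widetilde\Psi_\lambda\Bigr\|\lesssim t\,|\Xi|^{1/u}.
\end{equation}
Indeed, at each point the sum is $\lesssim t2^{jd/u}$, where $j$ is the largest level of an index $\lambda\in\Xi$ with the point in $\Gamma_\lambda$. Its $u$-th power is therefore $\lesssim t^u\sum_{\lambda\in\Xi}|\Gamma_\lambda|^{-1}\mathbf 1_{\Gamma_\lambda}$, and we integrate.

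Apply \eqref{eq:Tem} to the coefficients $y_\lambda-t_Jz_\lambda$ on the set $\{|y_\lambda|\ge t_J\}$ and on the sets $\{t_{i+1}\le|y_\lambda|<t_i\}$, $i\ge J$. By \eqref{eq:levels}, the rounding error is
\[
 \lesssim\sum_{i\ge J}t_i\bigl(n\,2^{(i-J)(d+1/2)}\bigr)^{1/u}
 =t_Jn^{1/u}\sum_{i\ge J}2^{-(i-J)(k-1/(2u))}\lesssim2^{-Jk-L/u}.
\]
This completes case (S2).

\medskip
\textbf{Step 6} \emph{(Case (S3)).} Now $\widetilde\Psi_\lambda=\Psi_\lambda$ and $t_J\asymp2^{-Jk}$. For $\xi\in\Omega$, the set $\mathcal W_\xi:=\{\lambda\in\mathcal W:\xi\in\Gamma_\lambda\}$ has $O(L)$ elements. So the rounding error in Step~4 is $\lesssim Lt_J\asymp\eps_{J,L}$. We must encode $z$ with $O(n)$ bits, rather than $O(nL)$.

As long as some $\xi$ satisfies $\sum_{\lambda\in\mathcal W_\xi}|z_\lambda|\ge L$, subtract from $z$ an integer vector $v$ supported in $\mathcal W_\xi$, with $\|v\|_{\ell^1}=L$ and each $v_\lambda$ between $0$ and $z_\lambda$. Every step lowers $\|z\|_{\ell^1}$ by $L$, so there are at most $M=Cn/L$ steps. The vector left at the end contributes at most $CLt_J$ in the uniform norm, and we discard it.

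The set $\mathcal W_\xi$ depends only on the dyadic cube of side $2^{-J-KL}$ that contains $\xi$. So there are at most $n2^{O(L)}$ such sets. By \eqref{eq:count}, each of them supports at most $2^{O(L)}$ vectors $v$. Applying \eqref{eq:count} again, with $H=n2^{O(L)}$, we see that the sum of the subtracted vectors takes at most $2^{O(LM)}=2^{O(n)}$ values.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:codec}}

For large $R$, let the range of $D_R$ be the union of all $T_{J,L}$ with $J\le R$ and $C_3N_{J,L}\le R/2$. It has at most $dR^22^{R/2}\le2^R$ elements. Let $E_R$ select a nearest element. For small $R$ put $D_R=0$.

Fix $f\in\Sig$, take $(L_J)$ from Proposition~\ref{prop:books}, and write $N_J:=N_{J,L_J}$. By \eqref{eq:slow}, $N_{J+1}\lesssim N_J$ and $N_J\gtrsim2^{Jd}(J+1)^{-2}$. For large $R$, let $J=J(R)$ be the largest index with $C_3N_J\le R/2$. Then $J\le R$, $J(R)\to\infty$, and $R\asymp N_J$. Proposition~\ref{prop:books} and \eqref{eq:match} give
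\[
 \Phi\bigl(R^s\err_R(f)\bigr)\lesssim2^{-L_{J(R)}}.
\]
Since $R\asymp N_{J(R)}$, each index $J$ occurs in only boundedly many dyadic blocks of code-lengths. The series in the definition of admissibility is therefore dominated, up to finitely many terms, by $C\sum_J2^{-L_J}<\infty$. \hfill$\square$

\section{The critical constant}\label{sec:constant}

Let $\Sig$ be the unit ball of $B^\tau_{p,\infty}(\Omega)$, and write $\|g\|_B:=\sup_j2^{j\tau}\|\Delta_jg\|_{L^p(\R^d)}$. We build nearly least favourable distributions in disjoint frequency bands and add them. The bands have to be separated without losing a constant factor in $\|\cdot\|_B$.

We have $\Delta_i\Delta_j=0$ for $|i-j|\ge2$. With $\eta_0:=\tau-d(1/p-1/u)_+>0$, we also have
\begin{equation}\label{eq:band}
 \|\Delta_i\Delta_jg\|_{L^p}\lesssim\|\Delta_jg\|_{L^p},\qquad
 \|\Delta_jg\|_{L^u(\Omega)}\lesssim2^{-j\eta_0}\|g\|_B .
\end{equation}
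The first bound is the multiplier inequality for band-limited functions, valid for all $p>0$ \cite[Section~1.5]{T1}. The second is Nikol'skii's inequality \cite[Section~1.3]{T1} if $p\le u$, and H\"older's inequality otherwise.

\begin{lem}\label{lem:band}
Let $\delta\in(0,1)$ and $j_0,l\in\N$. There are integers $R\ge l$ and $j_1>j_0$, and a real random function $g$ taking finitely many values, with the following properties. Always $\|g\|_B\le1$ and $\Delta_jg=0$ for $j\notin[j_0,j_1]$. For every $x\in L^u(\Omega)$,
\[
 \Pr\bigl(\|g|_\Omega-x\|\le(1-\delta)\Lambda R^{-s}\bigr)\le2^{-R-l}.
\]
\end{lem}

\begin{proof}
Fix a small $\zeta>0$, depending on $\delta$.

\medskip
\textbf{Step 1} \emph{(Slow cut-offs).} Let $\chi:\N_0\to[0,1]$ be finitely supported with $|\chi_{j+1}-\chi_j|\le1/M$, and put $Pg:=\sum_j\chi_j\Delta_jg$. Then
\[
 \Delta_iPg=\chi_i\Delta_ig+\sum_{|j-i|=1}(\chi_j-\chi_i)\,\Delta_j\Delta_ig .
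\]
Use \eqref{eq:band} and the triangle inequality for $\|\cdot\|_{L^p}^{\min\{1,p\}}$. This shows that we can fix $M=M(\zeta)$ so that $\|Pg\|_B\le(1+\zeta)\|g\|_B$ for all such $\chi$.

\medskip
\textbf{Step 2} \emph{(One band retains almost all the entropy).} Let $G$ be the set of real $g$ with $\|g\|_B\le1+\zeta$, so that $\Sig\subset G|_\Omega$. Choose a large $n$ with $e_n\ge(1-\zeta)\eps$, where $\eps:=\Lambda n^{-s}$. Let $\chi$ vanish up to $j_0$, rise linearly to $1$ at $j_0+M$, stay equal to $1$ up to some $j_2$, and fall linearly to $0$ at $j_1:=j_2+M$. Then $\Delta_jPg=0$ for $j\notin[j_0,j_1]$, and
\[
 g=Pg+\sum_{j<j_0+M}(1-\chi_j)\Delta_jg+\sum_{j>j_2}(1-\chi_j)\Delta_jg .
\]
By \eqref{eq:band}, we can choose $j_2$, depending on $n$, so that the last sum has $L^u(\Omega)$ norm at most $\zeta\eps$ for all $g\in G$. The first sum ranges over a bounded subset of $B^{\tau+1}_{p,\infty}$ that does not depend on $n$. By (E), for large $n$ this subset is covered by $2^{\lfloor\zeta n\rfloor}$ balls of radius $\zeta\eps$. Again by (E), the set $(PG)|_\Omega$ contains a $\zeta\eps$-net $F$ with $\ln|F|\le C_\zeta n$.

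Put $n':=n-\lfloor\zeta n\rfloor$. If $F$ could be covered by $2^{n'}$ balls of radius $(1-5\zeta)\eps$, then $\Sig$ could be covered by $2^n$ balls of radius $(1-2\zeta)\eps$. This would contradict the choice of $n$.

\medskip
\textbf{Step 3} \emph{(The distribution).} By Lemma~\ref{lem:minimax}, some probability measure on $F$ gives each ball of radius $(1-5\zeta)\eps$ mass at most $C_\zeta n2^{-n'}$. Lift each point of $F$ to $PG$ and divide by $(1+\zeta)^2$. This defines $g$, and $\|g\|_B\le1$.

Put $R:=\lceil(1-2\zeta)n\rceil$. For large $n$ we have $R\ge l$ and $C_\zeta n2^{-n'}\le2^{-R-l}$. The rescaled radius is at least
\[
 (1-5\zeta)(1+\zeta)^{-2}(1-2\zeta)^s\,\Lambda R^{-s},
\]
which exceeds $(1-\delta)\Lambda R^{-s}$ if $\zeta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}(a)]
A codec with distortion at most $(1+1/R)e_R$ proves the first assertion.

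For the second, apply Lemma~\ref{lem:band} for $l=1,2,\dots$ with $\delta_l=1/(l+1)$, each time taking $j_0$ larger than the previous $j_1$. We obtain integers $R_l\ge l$ and random functions $g_l$, which we take independent. The series $g:=\sum_lg_l$ converges in distributions. By \eqref{eq:band} it also converges in $L^u(\Omega)$, uniformly over all outcomes. For each $j$, at most one $\Delta_jg_l$ is nonzero, so $\|g\|_B\le1$. Hence the law $\PP$ of $g|_\Omega$ is a Borel probability measure on $\Sig$.

Conditioning on all summands except $g_l$ shows that every ball of radius $(1-\delta_l)\Lambda R_l^{-s}$ has measure at most $2^{-R_l-l}$. For any codec, therefore,
\[
 \PP\bigl(\dist(f,\operatorname{range}D_{R_l})\le(1-\delta_l)\Lambda R_l^{-s}\bigr)\le2^{-l}.
\]
By the Borel--Cantelli lemma, $\liminf_lR_l^s\err_{R_l}(f)\ge\Lambda$ almost surely.
\end{proof}

\appendix

\section{An embedding for $W^{k,1}$}

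The Littlewood--Paley inequality fails in $L^1$. Its weak form suffices here, because compactness leaves room to lower the integrability exponent.

\begin{lem}\label{lem:W1}
For $0<p_0<1$, every $f\in W^{k,1}(\Omega)$ has an extension $g$ with $\|g\|_{B^k_{p_0,2}(\R^d)}\lesssim\|f\|_{W^{k,1}(\Omega)}$.
\end{lem}

\begin{proof}
Assume $\|f\|_{W^{k,1}(\Omega)}\le1$. Stein's operator and a smooth cut-off give an extension $g$, supported in a fixed ball $B$ centred at the origin, with $\|g\|_{W^{k,1}(\R^d)}\lesssim1$. Since $\varphi_1$ is supported in an annulus, we can write $\varphi_1(\xi)=\sum_{|\alpha|=k}\kappa_\alpha(\xi)(i\xi)^\alpha$ with $\kappa_\alpha\in C_c^\infty(\R^d\setminus\{0\})$. For $j\ge1$,
\[
 2^{(j-1)k}\Delta_jg=\sum_{|\alpha|=k}\kappa_\alpha(2^{1-j}D)\,\partial^\alpha g .
\]
The square function associated with a Schwartz kernel of mean zero maps $L^1$ into $L^{1,\infty}$ \cite[Theorem~6.1.2]{Grafakos}. Also $\|\Delta_0g\|_{L^1}\lesssim1$. Hence
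\[
 \Sigma:=\Bigl(\sum_{j\ge0}4^{jk}|\Delta_jg|^2\Bigr)^{1/2}\qquad\text{satisfies}\qquad\|\Sigma\|_{L^{1,\infty}}\lesssim1 .
\]
As $p_0<1$, it follows that $\|\Sigma\|_{L^{p_0}(2B)}\lesssim1$. Outside $2B$, the decay of the kernels gives $\Sigma(x)\le C_N|x|^{-N}$ for every $N$. Thus $\|\Sigma\|_{L^{p_0}(\R^d)}\lesssim1$. Since $p_0\le2$, Minkowski's inequality gives $\|g\|_{B^k_{p_0,2}}\le\|\Sigma\|_{L^{p_0}}$.
\end{proof}

\section{Proof of the bounds for neural networks}\label{app:NN}

The following count is the argument of Goldberg and Jerrum \cite{GJ}.

\begin{lem}\label{lem:growth}
There is $C=C(d)$ with $\Pi_{\NN_W}(H)\le2^{CW^2}H^W$ for all $W,H\in\N$.
\end{lem}

\begin{proof}
A hidden neuron whose bias and incoming weights all vanish may be deleted. So we can assume that there are $W$ ordered hidden neurons, with all edges pointing forward. The $W$ parameters occupy $W$ out of at most $(W+1)(W+d+1)$ positions. There are $2^{O(W^2)}$ choices of positions; fix one.

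Consider a point $x_i$ and one of the $2^W$ guesses of which neurons are active. Under this guess, all pre-activations and the output minus $y_i$ are polynomials of degree at most $W+1$ in the parameters. The signs of these $m=H(W+1)2^W$ polynomials determine the vector $(\mathbf 1_{g(x_i)>y_i})_i$. By Warren's theorem, in the form given in \cite{GJ}, $m\ge W$ polynomials of degree at most $W+1$ in $W$ variables have at most $(8e(W+1)m/W)^W$ sign patterns. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NN}]
\textbf{Part (a).} Fix an integer $K\ge C+1$, with $C$ from Lemma~\ref{lem:growth}. The function $\psi'(R):=\max\{\psi(R),\psi(\lceil R/K\rceil)\}$ is admissible. Apply Theorem~\ref{thm:quant} to $\psi'$, with $R=KW^2$ and $\M=\NN_W$. For large $W$, the probability in question is at most
\[
 2^{CW^2}(K^2W^4)^W4^{-KW^2}\le2^{-W^2}.
\]

\textbf{Part (b).} We use \cite[Theorem~2]{Siegel}: if $p_0\ge1$ and $\sigma>d(1/p_0-1/u)_+$, then ReLU networks of width $25d+31$ and depth $n$ approximate the unit ball of $B^\sigma_{p_0,\infty}([0,1]^d)$ in $L^u$ with error $O(n^{-2\sigma/d})$. By extension and rescaling, the same holds on $\Omega$. This settles the case $q=\infty$.

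In the other cases the proof of Lemma~\ref{lem:coef} gives $p_0\ge1$. Use the quoted theorem, with depth $\lceil2^{Jd/2}\rceil$, in place of (E) in the proof of Lemma~\ref{lem:V}, and run the two networks in parallel. Step~1 of the proof of Proposition~\ref{prop:books} then gives
\[
 \dist\bigl(f,\NN_{\lceil C2^{Jd/2}\rceil}\bigr)\lesssim2^{-J\tau-L_J/\rho},\qquad\sum_J2^{-L_J}<\infty .
\]
Since $\dist(f,\NN_W)$ is nonincreasing in $W$, the function $R\mapsto\dist(f,\NN_{\lfloor\sqrt R\rfloor})$ is admissible.

Finally, suppose that the bound in (a) holds for a nonincreasing $\psi$. By the Borel--Cantelli lemma, some $f\in\Sig$ satisfies $\dist(f,\NN_{\lfloor\sqrt R\rfloor})\ge c\,\psi(\lfloor\sqrt R\rfloor^2)\ge c\,\psi(R)$ for all large $R$. Hence $\psi$ is admissible.
\end{proof}

\end{document}
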